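# Long-time tails of equilibrium correlation functions in dissipative quantum systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long-time behaviour of real-time equilibrium correlation functions of a finite-level system coupled linearly to a super-Ohmic bath, $J(\omega)\propto\omega^s$ with $s>1$. The system is assumed to be irreducibly coupled and to have a unique ground state. The coupling strength and the temperature $T\ge0$ are arbitrary. We prove that the tail is the bath correlation function multiplied by two static susceptibilities, and we find the first correction at $T>0$. The expansion holds pointwise in time, with a remainder smaller than $t^{-s-1}$. For the spin-boson model it covers every non-zero tunneling amplitude and every bias. It extends the generalized Shiba relation to all temperatures.

## Contents

1. Introduction
2. The general framework
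3. Relaxation at zero temperature
4. Loss of memory
5. Asymptotic behaviour
6. The dissipative two-level system
7. Conclusions

## 1 Introduction

### 1.1 Results on equilibrium correlation functions

Kehrein and Mielke [1] used flow equations to study a small system coupled to a bosonic bath. At $T=0$, for a unique ground state, they found that generic spectral functions are proportional to $J(\omega)$ at small $\omega$. This corresponds to a tail $t^{-s-1}$. For the super-Ohmic spin-boson model, their numerical solution agreed within several percent with the generalized Shiba relation of Sassetti and Weiss [2, 3], which fixes the amplitude. They also argued for a tail $t^{-s}$ at small $T>0$. Their equations are truncated, and temperatures above the renormalized tunneling frequency were left open.

The closest earlier work is by Horner [4]. He proposed that, also at $T>0$, the spin correlation function tends to the squared susceptibility times the bath correlation function. His argument is formal. It assumes return to equilibrium and a finite susceptibility, and it takes the fast decay of the remaining contributions from perturbation theory.

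An imaginary-time version of the Shiba relation is due to Newman and Spohn [5]. The rigorous real-time results known to us need a small parameter:

- Return to equilibrium is proved at weak coupling in [6, 7, 8].
- At weak coupling, De Roeck and Kupiainen [9, 10] prove relaxation at rate $\mathcal O(t^{-\alpha})$ when the bath correlation function has a finite moment of order $\alpha$.
- Könenberg, Merkli and Song [11] prove return to equilibrium at any coupling if the tunneling amplitude is small.

These works give convergence or upper bounds, and do not determine the tail.

### 1.2 Expansion around long time blocks

We prove an asymptotic formula without a small parameter. Its leading term is the one proposed in [4], here for general finite-level systems and observables. Its second term describes a time delay that is absent from the asymptotic formulas of [1, 4].

The proof has three ingredients.

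- At $T=0$ the system relaxes to its ground state, in a weak sense and without a rate.
- A thermal bath is a vacuum bath plus a classical Gaussian noise [12, 13]. The noise is occasionally almost zero for a long time. During such a period the system cools and forgets its past. Long time blocks therefore have little memory at any temperature.
- This small memory replaces the small coupling constant in a polymer expansion.

The use of trace preservation in the expansion follows [9, 10]. The idea of isolating a single bath line across the time $t/2$ is Horner's.

### 1.3 Outline of the paper

Sect. 2 defines the model and states the theorem. Sect. 3 treats zero temperature. Sect. 4 derives decay estimates at all temperatures, and Sect. 5 uses them to prove the theorem. Sect. 6 applies it to the spin-boson model, and Sect. 7 lists what remains open.

## 2 The general framework

### 2.1 The model Hamiltonian

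On $\mathbb C^N\otimes\mathcal F(L^2(0,\infty))$, with $N\ge2$, let

$$H=H_S+A\,\phi(g)+H_B,\qquad H_B=\int_0^\infty\omega\,b^\dagger(\omega)b(\omega)\,d\omega .\tag{2.1}$$

Here $H_S$ and $A$ are Hermitian matrices, $\phi(f)=b(f)+b(f)^\dagger$, $b(f)=\int\bar f(\omega)b(\omega)\,d\omega$ and $g=\sqrt J$. We normalize $\|A\|=\frac12$, so the coupling strength is contained in $J$. We assume:

**(J)** $J(\omega)=\omega^sj(\omega)$ with $s>1$, where $j$ is a Schwartz function that is strictly positive on $[0,\infty)$.

**(A)** Only multiples of the identity commute with both $A$ and $[H_S,A]$.

**(G)** $H$ does not have two linearly independent ground states.

The equilibrium state is denoted by $\langle\cdot\rangle$. At $T=0$ it is the ground state, whose existence is part of Proposition 2. At $T=1/\beta>0$ it is the KMS state of the coupled system. Under (J) this state exists at any coupling, is faithful, and is normal in the Araki–Woods representation of the uncoupled system [7, 14].

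The bath correlation function is $L=L_0+L_1$, where

$$L_0(t)=\int_0^\infty J(\omega)e^{-i\omega t}d\omega,\qquad L_1(t)=2\int_0^\infty\frac{J(\omega)\cos\omega t}{e^{\beta\omega}-1}\,d\omega ,$$

and $L_1=0$ at $T=0$. The endpoint expansion of Fourier integrals [15] gives, as $t\to\infty$,

$$\begin{aligned}
L_0(t)&=j(0)\Gamma(s+1)e^{-i\pi(s+1)/2}\,t^{-s-1}+\mathcal O(t^{-s-2}),\\
L_1(t)&=2Tj(0)\Gamma(s)\cos\tfrac{\pi s}2\;t^{-s}-\big(2Tj'(0)-j(0)\big)\Gamma(s+1)\sin\tfrac{\pi s}2\;t^{-s-1}+\mathcal O(t^{-s-2}),
\end{aligned}\tag{2.2}$$

the second line for $T>0$. Both expansions may be differentiated. In particular

$$\dot L_1(t)=2T\,\mathrm{Im}\,L_0(t)+\mathcal O(t^{-s-2}).\tag{2.3}$$

### 2.2 Correlation functions

For Hermitian matrices $O,O'$ define

$$C_{OO'}(t)=\langle O(t)O'\rangle-\langle O\rangle\langle O'\rangle,\qquad r_{OO'}(t)=i\langle[O(t),O']\rangle,$$

$$\chi_{OO'}=\int_0^\infty r_{OO'}(t)\,dt,\qquad \mu_{OO'}=\int_0^\infty t\,r_{OO'}(t)\,dt .$$

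**Theorem.** *Assume (J), (A), (G). Let $0\le T<\infty$ and $0<\gamma<\min(1,s-1)$. Then $r_{OO'}(t)=\mathcal O(t^{-s-1})$, so the integrals above converge. As $t\to\infty$,*

$$\boxed{\,C_{OO'}(t)=\chi_{OA}\,\chi_{AO'}\,L(t)-\big(\mu_{OA}\,\chi_{AO'}+\chi_{OA}\,\mu_{AO'}\big)\dot L(t)+\mathcal O(t^{-s-1-\gamma}).\,}\tag{2.4}$$

*Moreover $\chi_{AA}>0$.*

At $T=0$ the second term is smaller than the remainder. At $T>0$ the two terms are in general of order $t^{-s}$ and $t^{-s-1}$.

Below, $C$ without subscripts denotes constants that may depend on the model and on $T$. We put

$$d(t)=(1+|t|)^{-s-1},\qquad w(\tau)=\int_\tau^\infty|L_0|\le C(1+\tau)^{-s},\qquad w_1=\int_0^\infty w<\infty .$$

We often use that, for $p>1$, the convolution of $(1+|x|)^{-p}$ with itself is at most $C(1+|x|)^{-p}$, both on $\mathbb R$ and on $\mathbb Z$.

### 2.3 Insertions and lines

Let $h$ be a continuous real function, and evolve with $H+h(t)A$. An *insertion* acts on density operators at a specified time. It is a left multiplication by a matrix, a right multiplication, or a commutator $B^\times=[B,\cdot\,]$. A matrix written as an insertion means left multiplication. We write $A_1\rho=A\rho$ and $A_2\rho=\rho A$. For a finite family $\mathsf X$ of insertions, $|\mathsf X|$ is the product of their norms.

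For an interval $I$ and a matrix $\rho$, define $V_I[\mathsf X]\rho$ as follows. Start from $\rho\otimes|0\rangle\langle0|$ at the left end of $I$. Evolve, applying the insertions at their times. At the right end, trace out the bath. These maps have four properties.

**(V1)** $\|V_I[\mathsf X]\rho\|_1\le|\mathsf X|\,\|\rho\|_1$.

**(V2)** $\mathrm{Tr}\,V_I[\mathsf X]\rho$ does not depend on the right end of $I$. It equals $\mathrm{Tr}\,\rho$ if $\mathsf X$ is empty, and it vanishes if the latest insertion is a commutator.

**(V3)** $\delta V_I[\mathsf X]/\delta h(v)=-iV_I[\mathsf X,A^\times(v)]$ for $v\in I$.

**(V4)** Cut $I$ into consecutive intervals $I_1,\dots,I_n$. A *line* $(t,u,\nu)$, with $u<t$ and $\nu\in\{1,2\}$, inserts $A^\times(t)$ and $A_\nu(u)$. It has weight $\kappa_\nu(t-u)$, where $\kappa_1=-L_0$ and $\kappa_2=\overline{L_0}$. Then

$$V_I[\mathsf X]=\sum_{m\ge0}\frac1{m!}\sum_{\boldsymbol\nu}\int d\mathbf t\,d\mathbf u\prod_{i=1}^m\kappa_{\nu_i}(t_i-u_i)\;V_{I_n}[\cdots]\cdots V_{I_1}[\cdots].\tag{2.5}$$

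The two ends of each line lie in different intervals, and each factor receives the insertions that fall in its interval.

Properties (V1)–(V3) follow from unitarity and Duhamel's formula. For (V4), expand in the coupling and apply Wick's theorem. This gives (2.5) with all lines allowed and with the bare system evolution between insertions. The series converges absolutely because $L_0$ is bounded. Resumming the lines that stay inside one interval gives (2.5).

Including the norms of its insertions and the sum over $\nu$, a line costs at most $|L_0(t-u)|$. So the lines crossing a given time have total weight at most $w_1$.

From now on $h$ is the centred stationary Gaussian process with covariance $L_1$. At $T=0$ it vanishes. Averaging over $h$ adds lines $-L_1(t-u)A^\times(t)A^\times(u)$, which replaces $L_0$ by $L$. Hence $\mathbb E\,V_I[\mathsf X]$ is the corresponding map for a bath that starts in its thermal state.

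We write $\|\cdot\|_2$ for the norm in $L^2(\mathbb E)$, and

$$\rho_*=\mathbb 1/N,\qquad \langle\mathsf X\rangle_a=\mathrm{Tr}\,V_{[a,a']}[\mathsf X]\rho_* ,$$

with $a'$ later than all insertions. This is a random variable.

## 3 Relaxation at zero temperature

In this section $T=0$ and $h=0$.

### 3.1 Eigenvectors

**Proposition 1.** *Every eigenvector of $H$ is a ground state.*

*Proof.* Let $H\psi=E\psi$, $K=H-E$ and $K_+=\max(K,0)$. The operator $\phi(g)$ maps $D(H_B^{r+1/2})$ into $D(H_B^r)$ for every $r\ge0$. The eigenvalue equation therefore gives $\psi\in D(H_B^r)$ for all $r$. Hence

$$\Phi_n(\boldsymbol\omega)=\prod_{i=1}^n g(\omega_i)^{-1}b(\omega_i)\,\psi$$

is locally square integrable on $(0,\infty)^n$. With $|\boldsymbol\omega|=\sum_i\omega_i$, the standard pull-through formula reads

$$(K+|\boldsymbol\omega|)\Phi_n=-\Theta_n,\qquad\Theta_n(\boldsymbol\omega)=\sum_iA\,\Phi_{n-1}(\boldsymbol\omega\setminus\omega_i).\tag{3.1}$$

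For $\boldsymbol\tau\in\mathbb R^n$ with increasing rearrangement $\tau_{(1)}\le\dots\le\tau_{(n)}$, put

$$S_n(\boldsymbol\tau)=Ae^{-(\tau_{(2)}-\tau_{(1)})K_+}A\cdots e^{-(\tau_{(n)}-\tau_{(n-1)})K_+}A\psi .$$

We show by induction, starting from $\Phi_0=\psi$, that

$$1_{K<0}\,S_n=0,\qquad\Phi_n(\boldsymbol\omega)=(-1)^n\int_{\mathbb R_+^n}e^{-\boldsymbol\omega\cdot\boldsymbol\tau}e^{-\tau_{(1)}K_+}S_n(\boldsymbol\tau)\,d\boldsymbol\tau .\tag{3.2}$$

The formula for $\Phi_{n-1}$ gives

$$\Theta_n(\boldsymbol\omega)=(-1)^{n-1}\int_{\Sigma}e^{-\boldsymbol\omega\cdot\boldsymbol\tau}S_n(\boldsymbol\tau)\,d\boldsymbol\tau,\qquad\Sigma=\{\boldsymbol\tau:\min_i\tau_i=0\},$$

with Lebesgue measure on each of the $n$ faces of $\Sigma$.

Represent $K$ as multiplication by $\lambda(x)$ on an $L^2$ space. Since $S_n$ is bounded in norm, Fubini's theorem gives two facts for almost every $x$:

- The integral for $\Theta_n(\boldsymbol\omega;x)$ converges absolutely and is continuous in $\boldsymbol\omega\in(0,\infty)^n$.
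- By (3.1), $\Theta_n(\boldsymbol\omega;x)/(\lambda(x)+|\boldsymbol\omega|)$ is locally square integrable in $\boldsymbol\omega$.

If $\lambda(x)<0$, these force $\Theta_n(\cdot\,;x)$ to vanish on the simplex $|\boldsymbol\omega|=-\lambda(x)$. Orthogonal projection maps $\Sigma$ bijectively onto the hyperplane $\sum_i\tau_i=0$, with constant Jacobian. On the simplex, $\Theta_n(\cdot\,;x)$ is therefore a two-sided Laplace transform over this hyperplane, of $S_n(\cdot\,;x)$ times a positive function. It vanishes on an open set, so $S_n(\boldsymbol\tau;x)=0$ for almost every $\boldsymbol\tau$. By continuity in $\boldsymbol\tau$, $1_{K<0}S_n=0$.

Since $K$ has at most countably many eigenvalues, (3.1) now gives $\Phi_n=-(K_++|\boldsymbol\omega|)^{-1}\Theta_n$ almost everywhere. This is (3.2).

The closed span of $\psi$ and all vectors $e^{-yK_+}S_n(\boldsymbol\tau)$, $y\ge0$, lies in the subspace $K\ge0$. It is invariant under $A$ and $e^{-yK_+}$, hence under $e^{itH}$. It remains to show that a projection $P$ commuting with $A$ and $e^{itH}$ is $0$ or $1$.

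Such a $P$ commutes with $\dot A(0)=i[H_S,A]$. By (A), $P=\mathbb 1\otimes Q$. Then $Q$ commutes with $H_B+\alpha\phi(g)$ for two different eigenvalues $\alpha$ of $A$, hence with $H_B$ and $\phi(g)$. So the vacuum is an eigenvector of $Q$. The vectors $\phi(e^{i\omega t_1}g)\cdots\phi(e^{i\omega t_n}g)|0\rangle$ are total because $g>0$. Thus $Q$ is a scalar, and $K\ge0$. ∎

### 3.2 Relaxation in the mean

Let $\mathcal D=C_c^\infty(0,\infty)$, $\mathfrak h=D(\omega^{-1/2})$ with its graph norm, and $W(f)=e^{i\phi(f)}$. Let $\mathfrak A$ be the norm closure of the weak integrals of $B_x\otimes W(f_x)$ against finite measures in $x$. Here $B_x$ is a bounded measurable family of matrices and $f_x\in\mathfrak h$ is measurable.

This is an irreducible $C^*$-algebra, invariant under the free bath evolution. For $H_S=0$, the operator $e^{itH}e^{-itH_B}$ is a finite sum of terms $B\otimes W(f)$. The Dyson series in $H_S$ then shows that it belongs to $\mathfrak A$ in general. So $\mathfrak A$ is invariant under $X\mapsto X(t)=e^{itH}Xe^{-itH}$.

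**Proposition 2.** *$H$ has a normalized ground state $\Omega$. For $X\in\mathfrak A$ and every trace-class operator $\sigma$,*

$$\lim_{R\to\infty}\frac1R\int_0^R\big|\mathrm{Tr}\,\sigma X(t)-\langle\Omega,X\Omega\rangle\,\mathrm{Tr}\,\sigma\big|\,dt=0 .$$

*Proof.* By polarization and density, take $\sigma=|\Psi\rangle\langle\Psi|$ with a unit vector $\Psi\in D(H)$. Put $\Psi_t=e^{-itH}\Psi$. The bath energy $\langle\Psi_t,H_B\Psi_t\rangle$ is bounded in $t$. Consequently the expectations of $B\otimes W(f)$ in $\Psi_t$ are equicontinuous in $f\in\mathfrak h$. Every sequence $R\to\infty$ thus has a subsequence along which the time averages converge for all $B$ and $f$. By dominated convergence they converge on $\mathfrak A$, to an invariant state $\varpi$.

Write $\varpi(A(u)A)=\int e^{-ixu}\,m(dx)$ with a finite positive measure $m$. For $f\in\mathcal D$ let $c_f(\tau)=\int\bar fge^{-i\omega\tau}d\omega$, a Schwartz function. The Heisenberg equation gives

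$$e^{itH}b(f)\Psi_t=b(e^{i\omega t}f)\Psi-i\int_0^tc_f(\tau)A(t-\tau)\Psi\,d\tau .$$

The first term tends to zero by the Riemann–Lebesgue lemma. Along our subsequence, the time average of $\|b(f)\Psi_t\|^2$ therefore tends to

$$n(f)=\int m(dx)\,\Big|\int_0^\infty c_f(\tau)e^{-ix\tau}d\tau\Big|^2 .\tag{3.3}$$

Choose $\tau_0>0$ so that $\mathrm{supp}f$ fits in an interval of length $2\pi/\tau_0$, and put $f_k=e^{-ik\tau_0\omega}f$. Bessel's inequality and the energy bound give $\sum_kn(f_k)<\infty$. On the other hand $c_{f_k}(\tau)=c_f(\tau-k\tau_0)$, so

$$n(f_k)\to4\pi^2\int_{x<0} m(dx)\,|f(-x)g(-x)|^2\qquad(k\to\infty).$$

The limit must vanish for every $f$. Hence $m$ is supported in $[0,\infty)$.

For $x\ge0$ the inner integral in (3.3) is $-i\langle f,g/(\omega+x)\rangle$. Take an orthonormal basis $e_i\in\mathcal D$ whose span is dense in $\mathfrak h$. Then

$$\sum_in(e_i)\le m(\mathbb R)\int J(\omega)\,\omega^{-2}d\omega<\infty .$$

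These number bounds imply that the averaged reduced density matrices of the system and the first $k$ modes converge in trace norm. Let $\varrho_k$ be the limit, tensored with the vacuum of the other modes. For $k'>k$, the probability in $\varrho_{k'}$ of a boson outside the first $k$ modes is at most $\epsilon_k=\sum_{i>k}n(e_i)$. Thus $\|\varrho_{k'}-\varrho_k\|_1\le4\sqrt{\epsilon_k}$. The limit $\varrho$ of the $\varrho_k$ is a density matrix representing $\varpi$.

By invariance and irreducibility, $\varrho$ commutes with $e^{itH}$. It is therefore a mixture of eigenvectors of $H$. Proposition 1 and (G) give $\varrho=|\Omega\rangle\langle\Omega|$, independently of the subsequence.

Finally, suppose $\langle\Omega,X\Omega\rangle=0$. Kadison's transitivity theorem [16] gives $Y\in\mathfrak A$ with $Y\Omega=X\Omega$ and $Y^*\Omega=0$. Then

$$|\langle\Psi_t,X\Psi_t\rangle|\le\|(X-Y)\Psi_t\|+\|Y^*\Psi_t\|.$$

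The square of each term on the right has time average tending to zero. ∎

## 4 Loss of memory

### 4.1 A quiet interval

**Lemma 3.** *For every $\epsilon>0$ there are $\ell_0,\delta_0>0$ with the following property. Let $I=[a,a']\supset I'=[c,c+\ell_0]$ and $\|h\|_{L^2(I')}\le\delta_0$. Let $\mathsf X$ lie before $I'$ and $\mathsf Y$ after $I'$. If $\mathrm{Tr}\,V_{[a,c]}[\mathsf X]\rho=0$, then*

$$\|V_I[\mathsf Y,\mathsf X]\rho\|_1\le\epsilon\,|\mathsf X|\,|\mathsf Y|\,\|\rho\|_1 .$$

*Proof.* First let $h=0$, and consider

$$U_\ell=V_{[0,\ell]}\big[A^\times(t_1),\dots,A^\times(t_m),A_{\nu_1}(\ell-\tau_1),\dots,A_{\nu_k}(\ell-\tau_k)\big].$$

For fixed $\mathbf t,\boldsymbol\tau$ and large $\ell$, we have $\mathrm{Tr}(BU_\ell\rho)=\mathrm{Tr}\,\sigma X(\ell)$. Here $X\in\mathfrak A$ is a product of $B$ and the $A(-\tau_i)$. The operator $\sigma$ is an $m$-fold commutator of the $A(t_i)$ with $\rho\otimes|0\rangle\langle0|$, so $\mathrm{Tr}\,\sigma=\delta_{m0}\mathrm{Tr}\,\rho$.

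By Proposition 2, $U_\ell$ converges in absolute mean to $U_\infty=\delta_{m0}\,\pi(\boldsymbol\tau,\boldsymbol\nu)\,\mathrm{Tr}$, for some matrix $\pi$. Both maps have norm at most $2^{-k}$. By dominated convergence,

$$\epsilon(\ell)=\sum_{m,k}\frac1{m!\,k!}\sum_{\boldsymbol\nu}\int_{[0,\ell]^{m+k}}\prod_iw(t_i)\prod_iw(\tau_i)\,\|U_\ell-U_\infty\|\,d\mathbf t\,d\boldsymbol\tau$$

has mean tending to zero. So it is small for some arbitrarily large $\ell_0$. By (V3), switching on $h$ changes $\epsilon(\ell_0)$ by at most $e^{2w_1}\sqrt{\ell_0}\,\delta_0$.

Now cut $I$ at both ends of $I'$. We give all bounds relative to $|\mathsf X||\mathsf Y|\|\rho\|_1$. Terms with a line jumping over $I'$ contribute at most $e^{2w_1}\int_{\ell_0}^\infty w$. In the other terms, replace the middle factor by $U_\infty$. This costs at most $\epsilon(\ell_0)+e^{2w_1}\sqrt{\ell_0}\,\delta_0$.

After the replacement, only terms with no line entering $I'$ survive. They contain the factor $\mathrm{Tr}\,V_{[a,c]}[\mathsf X]\rho=0$. Choose first $\ell_0$ and then $\delta_0$. ∎

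### 4.2 Transfer operators

Divide time into blocks $I_j=[a_j,a_{j+1}]$, with $a_j=a+j\ell$. A line is *short* if it joins adjacent blocks, and *long* if it joins more distant blocks. We absorb the short lines into transfer operators.

Let $v_0(t)=\frac{s-1}2(1+t)^{-(s+1)/2}$, a probability density on $\mathbb R_+$. Choose a multiple $v$ of $v_0$ such that

$$|L_0(t+\tau)|\le\tfrac12v_0(t)v(\tau)\qquad(t,\tau\ge0).$$

Let $\mathcal B$ be the space of sequences $\rho=(\rho^{(k)})_{k\ge0}$ of matrix-valued functions on $([0,\ell]\times\{1,2\})^k$, with norm

$$\|\rho\|=\sum_k\frac1{k!}\sum_{\boldsymbol\nu}\int\prod_iv(\tau_i)\,\|\rho^{(k)}(\boldsymbol\tau,\boldsymbol\nu)\|_1\,d\boldsymbol\tau .$$

A matrix is regarded as a sequence with only a zeroth component. We put $\mathrm{tr}\,\rho=\mathrm{Tr}\,\rho^{(0)}$. Define

$$\begin{aligned}(\mathcal T_j[\mathsf X]\rho)^{(k)}(\boldsymbol\tau',\boldsymbol\nu')=\sum_m\frac1{m!}\sum_{\boldsymbol\nu}&\int_{[0,\ell]^{2m}} d\mathbf t\,d\boldsymbol\tau\prod_i\kappa_{\nu_i}(t_i+\tau_i)\\&\times V_{I_j}\big[\mathsf X,A^\times(a_j+\mathbf t),A_{\boldsymbol\nu'}(a_{j+1}-\boldsymbol\tau')\big]\rho^{(m)}(\boldsymbol\tau,\boldsymbol\nu).\end{aligned}\tag{4.1}$$

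By (V1), this is at most $2^{-k}|\mathsf X|\|\rho\|$ in trace norm. So

$$\|\mathcal T_j[\mathsf X]\|\le M|\mathsf X|,\qquad M=\exp\int_0^\infty v,$$

uniformly in $\ell$ and $h$. For a block without insertions write

$$\mathcal T_j=(\mathcal T_j\rho_*)\,\mathrm{tr}+D_j,\qquad D_j=\mathcal T_j(1-\rho_*\mathrm{tr}).\tag{4.2}$$

Then $\|D_j\|\le2M$. Property (V2) gives

$$\mathrm{tr}\,\mathcal T_j=\mathrm{tr},\qquad\mathrm{tr}\,D_j=0,\qquad\mathrm{tr}\,\mathcal T_j[\mathsf X]=0\ \text{ if }\mathsf X\ne\emptyset\text{ consists of commutators.}\tag{4.3}$$

**Lemma 4.** *For every $\delta>0$ there are arbitrarily large $\ell$ such that $\big\|\prod_{j\in S}\|D_j\|\big\|_2\le\delta^{|S|}$ for all finite sets $S$ of blocks and all $a$.*

*Proof.* Take $\ell_0,\delta_0$ from Lemma 3 and put $\ell=3n_0\ell_0$. Divide the middle third of each block into $n_0$ cells of length $\ell_0$. Call a block *good* if $\|h\|_{L^2}\le\delta_0$ on one of its cells, and *bad* otherwise.

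Apply (4.1) on a good block to $\rho$ with $\mathrm{tr}\,\rho=0$. If all $t_i,\tau_i'\le\ell/3$, Lemma 3 applies. Its trace condition holds by assumption for $m=0$, and by (V2) for $m\ge1$. The other terms are bounded by the tails of $v$ and $v_0$, using $m2^{-m}\le1$. Thus

$$\|D_j\|\le2M\Big(\epsilon+\int_{\ell/3}^\infty(v+v_0)\Big)\le\delta/2$$

for small $\epsilon$ and large $n_0$. At $T=0$ all blocks are good, and we are done.

For $T>0$, assign to each cell the variable $(1-\|h\|_{L^2(\text{cell})}/\delta_0)_+$. Its mean $p_0$ is positive, because a centred Gaussian measure on a separable Hilbert space charges every ball around zero. The sum of these variables over $n$ cells has Lipschitz constant $\sqrt n/\delta_0$ as a function of $h\in L^2$. The covariance operator of $h$ has norm at most $\Lambda=\int_{\mathbb R}|L_1|<\infty$.

By Gaussian concentration [17], the sum vanishes with probability at most $\exp(-np_0^2\delta_0^2/2\Lambda)$. So any $k$ given blocks are all bad with probability at most $q^k$, where $q=\exp(-n_0p_0^2\delta_0^2/2\Lambda)$. It follows that

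$$\mathbb E\prod_{j\in S}\|D_j\|^2\le(\delta^2/4+4M^2q)^{|S|}.$$

Take $n_0$ large. ∎

### 4.3 The polymer expansion

**Proposition 5.** *Let $\mathsf Y$ consist of $k\ge1$ non-random insertions at times $y_1,\dots,y_k$. Let $B_1^\times(t_1),\dots,B_m^\times(t_m)$ be commutators with $\|B_i\|\le\frac12$. Suppose all these times lie in $I=[a,a']$, and $\|\rho\|_1\le1$. Then*

$$\big\|\mathrm{Tr}\,V_I[\mathsf Y,B_1^\times(t_1),\dots,B_m^\times(t_m)]\rho\big\|_2\le C^{k+m}\,|\mathsf Y|\sum_{l=1}^kd(y_l-t_*).\tag{4.4}$$

*Here $t_*$ may be any of the $t_i$. If $\mathrm{Tr}\,\rho=0$, it may also be $a$. The constant does not depend on $I$.*

*Proof.* Fix a small $\delta$, depending only on $s$, to be specified below. The lines joining blocks $i,j$ with $|i-j|\ge2$ have total weight $\lambda_{ij}\le C\ell^{1-s}|i-j|^{-s-1}$. Choose $\ell$ in Lemma 4 so large that

$$e^{\lambda_{ij}}-1\le(\delta/M^2)^2\,|i-j|^{-s-1}.$$

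*The expansion.* By (2.5), the quantity in (4.4) is a sum over long lines of products $\mathrm{tr}\,\mathcal T_n[\cdots]\cdots\mathcal T_0[\cdots]\rho$. Insert (4.2) in every block that has no insertion. Call a block *marked* if it carries an insertion or a factor $D_j$. Let $S$ be the set of marked blocks, and let $\Gamma$ be the graph of pairs joined by long lines. Each term factorizes over the maximal runs of consecutive marked blocks.

By (4.3), a run gives zero unless its latest block contains an insertion of $\mathsf Y$ or the early end of a long line. In the second case the line leads to a later run. Add to $\Gamma$ all nearest-neighbour pairs in $S$. In a non-zero term, every component of the resulting graph then contains a block with an insertion of $\mathsf Y$. We call these blocks *roots*. Also, $S$ contains the block of $t_*$. When $t_*=a$, this holds because an unmarked first block gives the factor $\mathrm{Tr}\,\rho=0$.

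*The weights.* Each run costs a factor $M$ for its incoming vector, and each block with insertions costs a factor $M$. Every non-zero run contains such a block, and there are at most $2|\Gamma|+k+m$ of them. Together with Lemma 4, this bounds the $L^2$ norm of the terms with given $(S,\Gamma)$ by

$$(M^2/\delta)^{k+m}\,|\mathsf Y|\;\delta^{|S|}\prod_{\{i,j\}\in\Gamma}|i-j|^{-s-1}.$$

Put $\zeta=\sum_{n\ne0}|n|^{-s-1}$. Choose a spanning forest of the enlarged graph with one root in each tree. Summing over the edges outside the forest costs at most $e^{\zeta|S|}$. We are left with rooted trees in $\mathbb Z$, with weight $\delta e^\zeta$ per vertex and $|i-j|^{-s-1}$ per edge.

*The sum over trees.* Let $Z_r$ be the sum over trees with a given root and depth at most $r$. Then $Z_{r+1}\le\delta e^\zeta e^{\zeta Z_r}$. If $z=\delta e^{2\zeta}\le1$, induction gives $Z_r\le z$ for all $r$.

One of the trees, with root $y$ say, must contain the block $x$ of $t_*$. Decompose it along the path from $y$ to $x$. Its total weight is at most

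$$\sum_{r\ge0}z^{r+1}(2^{s+1}d)^{*r}(x-y)\le C\,d(x-y),$$

provided $\delta$ is small enough. Here $*$ is convolution on $\mathbb Z$. The other trees contribute factors at most $1$. Converting block distances into times gives (4.4). ∎

Bounded random matrices $\rho$ are covered by expanding them in a fixed basis, with a traceless basis when $\mathrm{Tr}\,\rho=0$.

**Corollary 6.** *Let $\mathsf X$ lie in $[a,c]$, and let $\mathsf Y$ consist of $k$ insertions at times at least $c+R$. Then*

$$\big\|\langle\mathsf Y\mathsf X\rangle_a-\langle\mathsf Y\rangle_c\langle\mathsf X\rangle_a\big\|_2\le C^k\,|\mathsf X||\mathsf Y|\,(1+R)^{-s}.$$

*Proof.* Cut at $c$. In the term without lines, the matrix $V_{[a,c]}[\mathsf X]\rho_*$ equals $\rho_*\langle\mathsf X\rangle_a$ plus a traceless matrix. Apply (4.4) to the latter with $t_*=c$. In the terms with lines, take $t_*=t_1$ and use

$$\int_c^\infty d(y_l-t_1)\,w(t_1-c)\,dt_1\le C(1+R)^{-s}.$$

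The remaining lines sum to at most $e^{Cw_1}$. ∎

### 4.4 The equilibrium state

**Lemma 7.** *As $a\to-\infty$, $\mathbb E\langle\mathsf Y\rangle_a$ converges to the equilibrium expectation of the same insertions.*

*Proof.* At time $a$, start from the functional

$$\varphi(X)=(\mathrm{Tr}\,\rho\,\cdot\otimes\,\omega_B)\big(W(f)^*XW(f')\big),$$

where $\omega_B$ is the free bath state at temperature $T$ and $f,f'\in\mathcal D$. By Wick's theorem, the Weyl operators give the factor $\omega_B(W(f)^*W(f'))$ and shift the field by a complex Schwartz function of $t-a$. The shift is the same for left and right multiplication. So, for some Schwartz function $\xi$, the expectation of $\mathsf Y$ is this factor times

$$\sum_m\frac1{m!}\int d\mathbf t\prod_i\xi(t_i-a)\;\mathbb E\,\mathrm{Tr}\,V_{[a,a']}[\mathsf Y,A^\times(\mathbf t)]\rho .$$

By (4.4), the terms with $m\ge1$ and the traceless part of $\rho$ vanish as $a\to-\infty$. The expectation therefore differs from $\varphi(\mathbb 1)\,\mathbb E\langle\mathsf Y\rangle_a$ by $o(1)$.

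These functionals span a norm-dense set of normal functionals, so the same holds for every normal $\varphi$. Take $\varphi$ to be the equilibrium state, for which the expectation does not depend on $a$. ∎

Proposition 5 and Lemma 7 give the first claim of the theorem:

$$|r_{OO'}(t)|\le C\,d(t).\tag{4.5}$$

## 5 Asymptotic behaviour

### 5.1 Two preliminary estimates

For functionals $F$ of $h$, write $F_v=\delta F/\delta h(v)$, and similarly $F_{v_1v_2}$. By (V3), each derivative is an insertion $-iA^\times$. With $\mathrm{Cov}(F,F')=\mathbb EFF'-\mathbb EF\,\mathbb EF'$, we have

$$|\mathrm{Cov}(F,F')|\le\iint|L_1(v-v')|\,\|F_v\|_2\|F'_{v'}\|_2 ,\tag{5.1}$$

$$\Big|\mathrm{Cov}(F,F')-\iint L_1(v-v')\,\mathbb EF_v\,\mathbb EF'_{v'}\Big|\le\int\prod_{i=1}^2|L_1(v_i-v_i')|\;\|F_{v_1v_2}\|_2\|F'_{v_1'v_2'}\|_2 .\tag{5.2}$$

These follow from Gaussian interpolation [18]. Let $\tilde h$ be an independent copy of $h$, and consider $\mathbb E\,F(h)F'(\theta h+\sqrt{1-\theta^2}\,\tilde h)$. By Gaussian integration by parts, each $\theta$-derivative contracts one derivative of $F$ with one of $F'$ through $L_1$. Taylor's formula at $\theta=0$ and the Cauchy–Schwarz inequality give (5.1) and (5.2).

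Now let $t\ge1$ and $c=t/2$, and put $R(\tau)=\langle O(t)A^\times(t-\tau)\rangle_c$. Cut $\langle O(t)A^\times(t-\tau)\rangle_a$ at $c$. By (4.4), it differs from $R(\tau)$ in $L^2$ by at most

$$C\,d(t)+C\int_c^td\big(\max(\tau,t-t_1)\big)\,w(t_1-c)\,dt_1 .$$

We have

$$\int_0^\infty d\big(\max(\tau,x)\big)\,d\tau\le C(1+x)^{-s}\qquad(x\ge0).\tag{5.3}$$

Integrating over $\tau$ and letting $a\to-\infty$ gives

$$\int_0^{t/2}\big|\mathbb ER(\tau)+i\,r_{OA}(\tau)\big|\,d\tau\le Ct^{-s}.\tag{5.4}$$

### 5.2 The cut at $t/2$

Let $\mathsf Z$ be the insertion of $O'-\mathbb E\langle O'(0)\rangle_a$ at time $0$, and put $F'=\langle\mathsf Z\rangle_a$. Then $\mathbb EF'=0$, and $F'$ depends only on $h$ before time $0$. By (4.4),

$$\|F'_v\|_2\le Cd(v),\qquad\|F'_{v_1v_2}\|_2\le Cd(\min(v_1,v_2)).$$

By Lemma 7, $C_{OO'}(t)=\lim_{a\to-\infty}\mathbb E\langle O(t)\mathsf Z\rangle_a$. Cutting at $c=t/2$ gives

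$$\langle O(t)\mathsf Z\rangle_a=\sum_m\frac1{m!}\sum_{\boldsymbol\nu}\int d\mathbf t\,d\mathbf u\prod_i\kappa_{\nu_i}(t_i-u_i)\;G(\mathbf t)\,P(\mathbf u,\boldsymbol\nu),\tag{5.5}$$

where

$$G=\mathrm{Tr}\,V_{[c,t]}[O(t),A^\times(\mathbf t)],\qquad P=V_{[a,c]}[A_{\boldsymbol\nu}(\mathbf u),\mathsf Z]\rho_* .$$

Split the linear functional $G$ into its *trace part* $(G\rho_*)\mathrm{Tr}$ and its *traceless part* $G(1-\rho_*\mathrm{Tr})$. We sort the terms into four groups. All estimates are uniform in $a$.

**(i) All traceless parts, and trace parts with some $t_i\le3t/4$.** Denote the relevant part by $G'$. By (4.4), both $G'$ and $G'_v$ have $L^2$ norm at most $C^{m+1}d(t)$.

Lines with $u_i<t/4$ have total weight $\int_{t/4}^\infty w\le Ct^{1-s}$. Terms containing such a line therefore contribute $\mathcal O(t^{-2s})$.

Suppose instead that all $u_i\ge t/4$. Apply Corollary 6 with a cut at $t/8$, testing against matrices inserted at time $c$. This gives

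$$\|P-\Pi F'\|_2\le C^{m+1}t^{-s},\qquad\Pi=V_{[t/8,c]}[A_{\boldsymbol\nu}(\mathbf u)]\rho_* .$$

The difference $P-\Pi F'$ contributes $\mathcal O(d(t)t^{-s})$. The functional $G'\Pi$ depends only on $h$ in $[t/8,t]$. Since $\Pi$ and $\Pi_v$ are bounded, $\|(G'\Pi)_v\|_2\le C^{m+1}d(t)$. As $\mathbb EF'=0$, (5.1) yields

$$|\mathbb E\,G'\Pi F'|\le C^{m+1}d(t)\int_{t/8}^tdv\int_{-\infty}^0dv'\,|L_1(v-v')|\,d(v')\le C^{m+1}t^{-2s}.$$

After summing over the lines, the whole group is $\mathcal O(t^{-2s})$.

**(ii) Trace parts with $m\ge2$ and all $t_i>3t/4$.** Use (4.4) with $t_*=\min(t_1,t_2)$. Integration over $u_1$ and $u_2$ gives $w(t_1-c)\,w(t_2-c)\le Ct^{-2s}$. The integral of $d(t-\min(t_1,t_2))$ over $t_1,t_2\le t$ is finite. This group is also $\mathcal O(t^{-2s})$.

**(iii) The trace part with $m=1$ and $t_1=t-\tau>3t/4$.** Its expectation is

$$\sum_\nu\int_0^{t/4}d\tau\int_a^{c}du\;\kappa_\nu(t-\tau-u)\;\mathbb E\big[R(\tau)\,Q_\nu(u)\big],\qquad Q_\nu(u)=\langle A_\nu(u)\mathsf Z\rangle_a .$$

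By (4.4),

$$\|R(\tau)_v\|_2\le Cd(\max(\tau,t-v)),\qquad\|Q_\nu(u)_{v'}\|_2\le C\big(d(v'-u)+d(v')\big),$$

and $Q_\nu(u)_{v'}$ vanishes for $v'>c$. Then (5.1) and (5.3) give, uniformly in $u$,

$$\int_0^{t/4}|\mathrm{Cov}(R(\tau),Q_\nu(u))|\,d\tau\le C\sup_{v'\le c}\int_c^t(1+t-v)^{-s}|L_1(v-v')|\,dv\le Ct^{-s}.$$

The $u$-integral of $\sup_{\tau\le t/4}|\kappa_\nu(t-\tau-u)|$ gives another factor $Ct^{-s}$. So we may factorize the expectation and use (5.4), at a cost $\mathcal O(t^{-2s})$. As $a\to-\infty$ we obtain

$$\mathcal I_0=-i\sum_\nu\int_0^{t/4}d\tau\int_{-\infty}^{t/2}du\;r_{OA}(\tau)\,\kappa_\nu(t-\tau-u)\,p_\nu(u),\tag{5.6}$$

where, by Lemma 7,

$$p_2(u)=C_{AO'}(u),\qquad p_1(u)=p_2(u)-i\,1_{u<0}\,r_{O'A}(-u).$$

**(iv) The trace part with $m=0$.** Its expectation is $\mathrm{Cov}(F,F')$, where $F=\langle O(t)\rangle_c$. In (5.2) all time differences $v_i-v_i'$ are at least $t/2$. By (4.4), the norms of both second derivatives are integrable, uniformly in $t$. The right side of (5.2) is thus $\mathcal O(t^{-2s})$. Since $F_v=-iR(t-v)$, (5.4) and Lemma 7 leave us with

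$$\mathcal I_1=\int_0^{t/2}d\tau\int_0^\infty d\tau'\;r_{OA}(\tau)\,r_{O'A}(\tau')\,L_1(t-\tau+\tau').\tag{5.7}$$

Altogether,

$$C_{OO'}(t)=\mathcal I_0+\mathcal I_1+\mathcal O(t^{-2s}).\tag{5.8}$$

### 5.3 The amplitudes

Using only that $p_\nu$ is bounded, we see that $\mathcal I_0$ and $\mathcal I_1$ are $\mathcal O(t^{-s})$. This holds for every pair of observables. Hence all correlation functions are integrable, and $|p_\nu(u)|\le C(1+|u|)^{-s}$.

For $x\ge-3t/4$, (2.2) and its derivatives give

$$|\kappa_\nu(t+x)-\kappa_\nu(t)|\le Ct^{-s-1-\gamma}|x|^\gamma,$$

$$|L_1(t+x)-L_1(t)-x\dot L_1(t)|\le Ct^{-s-1-\gamma}|x|^{1+\gamma}.$$

Since $\gamma<s-1$, the moment of order $\gamma$ of $p_\nu$ and the moment of order $1+\gamma$ of $r$ are finite. After these replacements, extending the integrals to infinity costs $\mathcal O(t^{-2s})$. Put $\mathcal S=\int_{\mathbb R}C_{AO'}(u)\,du$, so that $\int p_2=\mathcal S$ and $\int p_1=\mathcal S-i\chi_{O'A}$. Up to $\mathcal O(t^{-s-1-\gamma})$ we obtain

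$$\begin{aligned}\mathcal I_0&=\chi_{OA}\chi_{O'A}\,L_0(t)-2\chi_{OA}\,\mathcal S\;\mathrm{Im}\,L_0(t),\\ \mathcal I_1&=\chi_{OA}\chi_{O'A}\,L_1(t)+(\chi_{OA}\mu_{O'A}-\mu_{OA}\chi_{O'A})\,\dot L_1(t).\end{aligned}\tag{5.9}$$

It remains to evaluate $\mathcal S$. The Fourier transform $\hat C_{OO'}(\omega)=(2\pi)^{-1}\int e^{i\omega t}C_{OO'}(t)\,dt$ is continuous. At $T=0$ it vanishes for $\omega<0$, and so also at $\omega=0$. This gives $\mathcal S=0$ and $\chi_{O'A}=\chi_{AO'}$.

At $T>0$ the KMS condition reads

$$2\pi(1-e^{-\beta\omega})\,\hat C_{AO'}(\omega)=-i\int_0^\infty e^{i\omega t}r_{AO'}(t)\,dt+i\int_0^\infty e^{-i\omega t}r_{O'A}(t)\,dt .$$

The right side is continuously differentiable by (4.5). Its value and its derivative at $\omega=0$ give

$$\chi_{O'A}=\chi_{AO'},\qquad\mathcal S=T(\mu_{AO'}+\mu_{O'A}).\tag{5.10}$$

Insert this in (5.9), and use (2.3) and $\dot L_0=\mathcal O(t^{-s-2})$. The terms with $\mu_{O'A}$ cancel, and (2.4) follows.

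Finally, $r_{OO}(t)=2\int_0^\infty(1-e^{-\beta\omega})\hat C_{OO}(\omega)\sin\omega t\,d\omega$. Abel summation gives

$$\chi_{OO}=2\int_0^\infty\frac{1-e^{-\beta\omega}}{\omega}\,\hat C_{OO}(\omega)\,d\omega ,\tag{5.11}$$

with $e^{-\beta\omega}=0$ at $T=0$. For $T>0$ this equals $\int_0^\beta C_{OO}(-i\tau)\,d\tau$, the isothermal susceptibility.

The expression (5.11) is positive whenever $C_{OO}(0)>0$. For $O=A$ and $T>0$ this holds because the state is faithful. At $T=0$ it holds because $\Omega$ is not an eigenvector of $A$, by the last step in the proof of Proposition 1. This completes the proof of the theorem. ∎

## 6 The dissipative two-level system

Let

$$H_S=-\frac\Delta2\sigma_x+\frac\varepsilon2\sigma_z,\qquad A=\frac12\sigma_z,\qquad\Delta>0 .$$

Condition (A) holds because $[H_S,A]$ is a non-zero multiple of $\sigma_y$.

Condition (G) follows from the usual Perron–Frobenius argument, cf. [19]. In the Schrödinger representation of the field, $e^{-t(H_B\pm\phi(g)/2)}$ improves positivity. All terms in the expansion of $e^{-tH}$ in powers of $\Delta$ are positive, and they connect the two spin states. So $e^{-tH}$ improves positivity and the ground state is unique.

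Write $C_z=C_{\sigma_z\sigma_z}$ and $\chi=\chi_{\sigma_zA}>0$. The theorem takes the form

$$C_z(t)=\chi^2\,L(t-t_{\rm d})+\mathcal O(t^{-s-1-\gamma}),\qquad t_{\rm d}=2\mu_{\sigma_zA}/\chi .\tag{6.1}$$

The spin thus reproduces the bath correlations with a delay of twice its mean response time. This holds for all $\Delta>0$, all $\varepsilon$, all coupling strengths and all $T\ge0$.

*Zero temperature.* The Fourier transform of $C_z-\chi^2L_0$ belongs to the Hölder class of every non-integer order below $s+\min(1,s-1)$. It vanishes for $\omega<0$. Therefore

$$\hat C_z(\omega)=\chi^2J(\omega)+\mathcal O(\omega^{s+\gamma}),\qquad\chi=\int_0^\infty\frac{\hat C_z(\omega)}\omega\,d\omega .\tag{6.2}$$

In the notation of [1], $\chi=2\chi_0$. So (6.2) is the generalized Shiba relation, Eq. (5.14) there, with an error term. The symmetrized correlation function has the tail

$$\mathrm{Re}\,C_z(t)=-\chi^2j(0)\Gamma(s+1)\sin\tfrac{\pi s}2\;t^{-s-1}+\mathcal O(t^{-s-1-\gamma}).$$

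*Positive temperature.* By (5.10), the delay is fixed by the zero-frequency noise:

$$t_{\rm d}=\frac{\pi\,\hat C_z(0)}{T\chi}\ge0 .$$

Combining (2.2) with (6.1) gives

$$\begin{aligned}\mathrm{Re}\,C_z(t)=2T\chi^2\Gamma(s)\Big[&j(0)\cos\tfrac{\pi s}2\;t^{-s}\\&+s\Big(t_{\rm d}\,j(0)\cos\tfrac{\pi s}2-j'(0)\sin\tfrac{\pi s}2\Big)t^{-s-1}\Big]+\mathcal O(t^{-s-1-\gamma}).\end{aligned}\tag{6.3}$$

The $t^{-s}$ law suggested in [1] for small $T$ therefore holds at every temperature, unless $s$ is an odd integer. For odd $s$ its amplitude vanishes. In the phonon case $s=3$,

$$C_z(t)=12\,T\chi^2j'(0)\,t^{-4}+\mathcal O(t^{-4-\gamma}),$$

so the tail depends on the slope of the cutoff function at zero frequency.

## 7 Conclusions

For a super-Ohmic bath, the equilibrium correlation functions are determined through order $t^{-s-1}$ by the bath correlation function and two moments of the response functions. No condition on the coupling strength or the temperature is needed.

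The proof has limits. Its constants come from the compactness argument of Sect. 3 and are not explicit, so it does not say when the tail overtakes the initial relaxation. It needs a finite-dimensional system and a smooth positive spectral function. This excludes the sharp cutoff used for the numerical work in [1].

The condition $s>1$ is used both in Proposition 2 and in the bound $w_1<\infty$. Ohmic and sub-Ohmic baths are not covered. We expect the leading term of (2.4) to remain valid for them at $T>0$, but we have not proved this.
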